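# ADMM, Douglas–Rachford and PDHG without multipliers or feasibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the last iterates of ADMM, Douglas–Rachford splitting and the primal-dual hybrid gradient method (PDHG) approach the solution set of a convex problem whenever this set is nonempty and bounded. No constraint qualification or Lagrange multiplier is needed. The objective values converge, and the residual keeps its classical order $O(k^{-1/2})$. For an infeasible problem the same holds for the closest feasible problem. Two counterexamples show that boundedness cannot be dropped and that convergence to a single point can fail. We also find the exact condition under which the mean Douglas–Rachford objective tends to the optimal value. It is strictly weaker than strong duality, and we disprove a conjecture of Ryu, Liu and Yin.

## 1. Introduction

### 1.1 Setting

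All spaces are Euclidean. Consider
$$\min\ \Phi(x,w):=f(x)+h(x)+g(w)\quad\text{subject to}\quad Ax+Bw=c .$$
Here $f,g$ are closed, proper and convex, and $h$ is convex with $\beta$-Lipschitz gradient, $\beta\ge0$. Fix $\sigma>0$ and symmetric matrices $P\succeq\beta I$, $Q\succeq0$. The proximal ADMM is
$$
\begin{aligned}
w_k&\in\arg\min_w\ g(w)+\langle y_{k-1},Bw\rangle+\tfrac\sigma2\|Ax_{k-1}+Bw-c\|^2+\tfrac12\|w-w_{k-1}\|_Q^2,\\
x_k&\in\arg\min_x\ f(x)+\langle\nabla h(x_{k-1})+A^\top y_{k-1},x\rangle+\tfrac\sigma2\|Ax+Bw_k-c\|^2+\tfrac12\|x-x_{k-1}\|_P^2,\\
y_k&=y_{k-1}+\sigma(Ax_k+Bw_k-c).
\end{aligned}\tag{1}
$$
Classical ADMM is the case $h=0$, $P=Q=0$. As Section 3 recalls, (1) also contains PDHG, its Condat–Vũ extension, and Douglas–Rachford splitting (DR) for $\min f+g$:
$$x_k=\operatorname{prox}_{\gamma f}(z_{k-1}),\qquad w_k=\operatorname{prox}_{\gamma g}(2x_k-z_{k-1}),\qquad z_k=z_{k-1}+w_k-x_k.\tag{2}$$

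Write $\xi=(x,w)$ and $K\xi=Ax+Bw$. Let $v$ be the point of least norm in the closure of $K(\operatorname{dom}\Phi)-c$. The *closest feasible problem* has value and solution set
$$p=\inf\{\Phi(\xi):K\xi-c=v\},\qquad S=\{\xi\in\operatorname{dom}\Phi:\ K\xi-c=v,\ \Phi(\xi)=p\}.$$
If the original problem is feasible, then $v=0$ and these are its own value and solution set.

### 1.2 Previous results

The classical convergence theorems [5, 6, 7, 10, 16] assume that the Lagrangian has a saddle point. Malitsky [11] asked what happens to the PDHG iterates when the problem is infeasible or has no saddle point. The best answers I know are the following.

- **Malitsky [11]** treats constraints $Ax=b$, possibly inconsistent. He proves convergence of the last iterate if the least-squares-constrained problem has a multiplier. Without one, he proves optimality of the cluster points of the *averaged* iterates, provided the solution set is bounded and the objective is bounded below.
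- **Ryu, Liu and Yin [13]** study DR and ADMM when the primal and dual values $p^\star,d^\star$ agree. For (2) with $p^\star=d^\star$ finite, they prove that $x_k-w_k\to0$, that the running mean of $f(x_k)+g(w_k)$ tends to $p^\star$, and that its lower limit is $p^\star$. They conjecture that DR necessarily finds a wrong objective value, below $p^\star$, when $d^\star<p^\star$.
- **Bauschke and Moursi [4]** prove weak convergence of $x_k$ and convergence of the values for DR on infeasible problems in Hilbert space. They assume that the shifted problem has a primal-dual solution.
- **Infeasibility certificates** are obtained for linear, quadratic and conic programs in [2, 3, 9]. The iterate convergence results of [2, 9] concern classes where the shifted problem has a primal-dual solution.
- **Andrews, Carpentier and Taylor [1]** remove the multiplier assumption for the augmented Lagrangian method, under a level-boundedness condition. They use the fact that this method is a proximal point method on the dual function. The splitting methods above do not have this form.

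The multiplier assumption fails in elementary infeasible problems. Take the unit discs centred at $(\pm2,0)$, and minimize the second coordinate over their empty intersection. The closest feasible problem has exactly one feasible pair. It has no multiplier, since both normal cones are horizontal.

### 1.3 New results

**Theorem 1.** *Suppose $S$ is nonempty and bounded. Then the subproblems in (1) have solutions, and every run of (1) satisfies:*

1. *$(\xi_k)$ is bounded and $\operatorname{dist}(\xi_k,S)\to0$. In particular, $\xi_k$ converges if the solution is unique.*
2. *$\Phi(\xi_k)\to p$.*
3. *$\|K\xi_k-c-v\|+\|A(x_k-x_{k-1})\|=O(k^{-1/2})$ and $y_k=\sigma kv+o(\sqrt k)$.*

This covers, for example, every feasible semidefinite program with a bounded feasible set, whether or not Slater's condition holds. Section 3 adds polynomial rates for semialgebraic data.

The next two theorems concern (2). Put $\phi_k=f(x_k)+g(w_k)$ and $p^\star=\inf(f+g)$. The Fenchel dual value is (see [13, Theorem 1])
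$$d^\star=\lim_{\delta\downarrow0}\ \inf\{f(x)+g(w):\|x-w\|\le\delta\}.$$

**Theorem 2.** *Let $p^\star$ be finite. For any $z_0$ and $\gamma>0$, we have $\frac1k\sum_{j\le k}\phi_j\to p^\star$ if and only if the following holds.*

> **(H)** $\liminf_j\,[f(x^j)+g(w^j)]\ge p^\star$ for all sequences such that $x^j-w^j\to0$ and $\|x^j\|\,\|x^j-w^j\|$ is bounded.

*Moreover, there is a problem in $\mathbb R^2$ with $d^\star<p^\star$ on which $\phi_k\to p^\star$ for every $z_0$ and $\gamma$. Thus the conjecture of [13] is false.*

Strong duality is condition (H) with the boundedness clause deleted.

**Theorem 3.**

*(a) There is a problem in $\mathbb R^2$ whose solution set is a nondegenerate compact segment, and a run of (2) that has every solution as a cluster point.*

*(b) There is a problem in $\mathbb R^6$ with $p^\star=d^\star=0$ and $p^\star$ attained, and a run of (2) with $\|x_k\|\to\infty$ and $\limsup\phi_k=+\infty$.*

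So Theorem 1 cannot assert convergence to a point, and its boundedness hypothesis cannot be replaced by strong duality. Also, the lower limit in [13] cannot be improved to a limit in general.

Throughout, $\Delta s_k=s_k-s_{k-1}$, and $C$ denotes constants independent of the iteration indices.

## 2. Proof of Theorem 1

Without a multiplier, the usual Fejér monotonicity argument has no reference point. We instead bound the residual by $C/\sqrt k$ times the largest primal iterate so far. Since the dual drift is only $o(\sqrt k)$, coercivity then forces the primal iterates to stay bounded.

### Normalization

Divide the subproblem objectives and $y$ by $\sigma$, translate $\xi$, and add a constant to $\Phi$. We may thus assume $\sigma=1$, $0\in S$ and $p=\Phi(0)=0$. Then $c=-v$.

The projection inequality for $v$ gives $\langle v,K\xi\rangle\ge0$ on $\operatorname{dom}\Phi$. Applied to $(x,0)$ and $(0,w)$, it gives
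$$\langle v,Ax\rangle\ge0\quad(x\in\operatorname{dom}f),\qquad \langle v,Bw\rangle\ge0\quad(w\in\operatorname{dom}g).\tag{3}$$

**Lemma 4.** *There are $\alpha,M,C>0$, and for each $\varepsilon>0$ a number $M_\varepsilon$, such that for all $\xi$*
$$\Phi(\xi)+M\|K\xi\|\ge\alpha\|\xi\|-C,\qquad \Phi(\xi)+M_\varepsilon\|K\xi\|\ge-\varepsilon .$$

*Proof.* The closed convex functions $\Phi_M=\Phi+M\|K\cdot\|$ increase with $M$ to a nonnegative function that vanishes exactly on $S$. Choose $R$ with $S\subset\{\|\xi\|<R\}$.

The increasing open sets $\{\Phi_M>0\}$ cover the sphere of radius $R$. By compactness and lower semicontinuity, $\Phi_M\ge\alpha R$ on that sphere for some $M$ and $\alpha>0$. Since $\Phi_M(0)=0$, convexity gives $\Phi_M(\xi)\ge\alpha\|\xi\|$ for $\|\xi\|\ge R$.

Likewise, one of the open sets $\{\Phi_M>-\varepsilon\}$ contains the closed ball of radius $R$. Both claims follow. ∎

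Up to an additive constant, the two subproblem objectives in (1) dominate $\Phi_M(0,\cdot)$ and $\Phi_M(\cdot,0)$. For the second, use $P\succeq\beta I$ and the descent lemma. Both objectives are therefore coercive and have minimizers.

### Notation and the basic inequality

Let $G=\operatorname{diag}(P,Q)$, and set
$$a_k=Ax_k,\quad b_k=Bw_k,\quad u_k=a_k+b_k,\quad \lambda_k=y_k-kv .$$
Then $\Delta y_k=u_k+v$ and $\Delta\lambda_k=u_k$. Define
$$X_k=(G^{1/2}\xi_k,\ a_k),\qquad Z_k=(X_k,\lambda_k),\qquad V_k=\Delta X_k-(0,u_k),$$
$$e_k=\|\Delta X_k\|^2+\|u_k\|^2+2\langle v,u_k\rangle,\qquad \ell_k=\Phi(\xi_k)+\langle y_k,u_k\rangle .$$
By (3), for $k\ge1$,
$$\|\Delta Z_k\|^2\le e_k,\qquad \|V_k\|^2\le2e_k,\qquad \ell_k\ge\Phi(\xi_k)+\langle\lambda_k,u_k\rangle.\tag{4}$$

The optimality conditions of (1) are
$$-\nabla h(x_{k-1})-A^\top y_k-P\Delta x_k\in\partial f(x_k),\qquad -B^\top(y_k-\Delta a_k)-Q\Delta w_k\in\partial g(w_k).\tag{5}$$
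Convexity and the descent lemma give
$$h(x)\ge h(x_k)+\langle\nabla h(x_{k-1}),x-x_k\rangle-\tfrac12\|\Delta\xi_k\|_G^2 .$$
Adding the two subgradient inequalities from (5), we get for all $\xi=(x,w)$ and $k\ge1$
$$\Phi(\xi)+\langle y_k,K\xi\rangle\ \ge\ \ell_k+\langle\Delta a_k,Bw-b_k\rangle-\langle\Delta\xi_k,\xi-\xi_k\rangle_G-\tfrac12\|\Delta\xi_k\|_G^2.\tag{6}$$

### Step 1: $\|Z_k\|=o(\sqrt k)$

This step adapts the averaging argument of [11]. Take $\xi=0$ in (6). Use $b_k=u_k-a_k$ and $2\langle\Delta a_k,u_k\rangle\le\|\Delta a_k\|^2+\|u_k\|^2$ to get
$$\ell_k\le-\langle X_k,\Delta X_k\rangle+\tfrac12\|\Delta Z_k\|^2.\tag{7}$$
By (4), it follows that
$$\Phi(\xi_k)\le-\langle Z_k,\Delta Z_k\rangle+\tfrac12\|\Delta Z_k\|^2=\tfrac12\|Z_{k-1}\|^2-\tfrac12\|Z_k\|^2.\tag{8}$$
Let $\bar\xi_k=\frac1k\sum_{j=1}^k\xi_j$. Summing (8) and using convexity,
$$\tfrac12\|Z_k\|^2\le\tfrac12\|Z_0\|^2-k\Phi(\bar\xi_k),\qquad K\bar\xi_k=(\lambda_k-\lambda_0)/k.\tag{9}$$
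Lemma 4 now gives, for every $\varepsilon>0$,
$$\tfrac12\|Z_k\|^2\le\tfrac12\|Z_0\|^2+\varepsilon k+M_\varepsilon(\|Z_k\|+\|Z_0\|).$$
Hence $\|Z_k\|^2/k\to0$.

### Step 2: dissipation

This is a version of the residual monotonicity of He and Yuan [8]. Let $k\ge2$ and $d=\nabla h(x_{k-1})-\nabla h(x_{k-2})$. If $\beta>0$, cocoercivity gives
$$\langle d,\Delta x_k\rangle\ge\|d\|^2/\beta+\langle d,\Delta^2x_k\rangle\ge-\tfrac14\|\Delta^2x_k\|_P^2 .$$
If $\beta=0$, then $d=0$ and the final bound still holds. Monotonicity of $\partial f$ and $\partial g$ in (5) therefore yields
$$\langle u_k+v,\Delta a_k\rangle+\langle\Delta^2x_k,\Delta x_k\rangle_P\le\tfrac14\|\Delta^2x_k\|_P^2,\tag{10}$$
$$\langle u_k+v-\Delta^2a_k,\Delta b_k\rangle+\langle\Delta^2w_k,\Delta w_k\rangle_Q\le0 .$$
Add these and substitute $\Delta b_k=\Delta u_k-\Delta a_k$:
$$\langle u_k+v,\Delta u_k\rangle-\langle\Delta^2a_k,\Delta u_k\rangle+\langle\Delta^2X_k,\Delta X_k\rangle\le\tfrac14\|\Delta^2\xi_k\|_G^2 .$$
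Apply the identity $2\langle s_k,\Delta s_k\rangle=\|s_k\|^2-\|s_{k-1}\|^2+\|\Delta s_k\|^2$ to the first and third terms. This gives
$$e_{k-1}-e_k\ \ge\ \|\Delta^2a_k-\Delta u_k\|^2+\tfrac12\|\Delta^2\xi_k\|_G^2\ \ge\ \tfrac12\|\Delta V_k\|^2.\tag{11}$$
In particular, $(e_k)$ is nonincreasing.

### Step 3: primal motion

Let $D_t=1+\max_{k\le t}\|X_k\|$, and fix $1\le s<t$. Put $\pi_k=\langle v,a_k\rangle+\frac12\|\Delta x_k\|_P^2$. By (3), $0\le\pi_k\le e_k/2$. By (10), $\langle u_k,\Delta a_k\rangle\le\pi_{k-1}-\pi_k$. Hence
$$\|\Delta X_k\|^2=\langle V_k,\Delta X_k\rangle+\langle u_k,\Delta a_k\rangle\le\langle V_k,\Delta X_k\rangle+\pi_{k-1}-\pi_k .$$
Summation by parts gives
$$\sum_{k=s+1}^t\langle V_k,\Delta X_k\rangle=\langle V_t,X_t\rangle-\langle V_s,X_s\rangle-\sum_{k=s+1}^t\langle\Delta V_k,X_{k-1}\rangle .$$
By (11) and Cauchy–Schwarz, $\sum_{k=s+1}^t\|\Delta V_k\|\le\sqrt{2(t-s)e_s}$. Together with (4), this proves
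$$\sum_{k=s+1}^t\|\Delta X_k\|^2\le\tfrac12e_s+D_t\,(2+\sqrt{t-s})\sqrt{2e_s}.\tag{12}$$

### Step 4: dual motion

For $k\ge2$, use (6) at index $k-1$ with $\xi=\xi_k$. Its left side equals $\ell_k-\|u_k\|^2-\langle v,u_k\rangle$. Therefore
$$\|u_k\|^2+\langle v,u_k\rangle\le\Delta\ell_k-\langle\Delta a_{k-1},\Delta b_k\rangle+\langle\Delta\xi_{k-1},\Delta\xi_k\rangle_G+\tfrac12\|\Delta\xi_{k-1}\|_G^2 .$$
The last component of $\Delta V_k$ is $-\Delta a_{k-1}-\Delta b_k$. It follows that
$$-\langle\Delta a_{k-1},\Delta b_k\rangle\le\tfrac32\|\Delta a_{k-1}\|^2+\tfrac12\|\Delta V_k\|^2 .$$
Using (11), we obtain
$$\|u_k\|^2+\langle v,u_k\rangle\le\Delta\ell_k+\tfrac32\|\Delta X_{k-1}\|^2+\tfrac12\|\Delta X_k\|^2+e_{k-1}-e_k .$$
Since $e_k\le\|\Delta X_k\|^2+2(\|u_k\|^2+\langle v,u_k\rangle)$, summation gives
$$(t-s)e_t\le\sum_{k=s+1}^te_k\le2(\ell_t-\ell_s)+5\sum_{k=s+1}^t\|\Delta X_k\|^2+5e_s.\tag{13}$$

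### Step 5: closing the estimates

By (7), $\ell_t\le D_t\sqrt{e_s}+e_1/2$. By (4), Lemma 4 with $\varepsilon=1$, and Step 1,
$$\ell_s\ge-1-M_1\sqrt{e_1}-C\sqrt{s\,e_s}.$$
Insert these bounds and (12) into (13), with $t\ge2$ and $s=\lfloor t/2\rfloor$. The result is
$$t\,e_t\le C\big(1+D_t\sqrt{s\,e_s}\big).$$
As $D_t$ is nondecreasing, $E_t=\max_{1\le k\le t}ke_k$ satisfies $E_t\le C(1+D_t\sqrt{E_t})$. Hence
$$e_t\le C\,D_t^2/t.\tag{14}$$

Now (8), (14) and Step 1 give
$$\Phi(\xi_k)\le\|Z_k\|\sqrt{e_k}+\tfrac12e_k\le\varepsilon_kD_k+\tfrac12e_k,\qquad\text{where }\varepsilon_k\to0.\tag{15}$$
Since $\|K\xi_k\|\le\sqrt{e_1}$, Lemma 4 yields $\alpha\|\xi_k\|\le C+\varepsilon_kD_k$. Thus $\|X_k\|\le C+D_k/2$ for all large $k$, and for all $k$ after enlarging $C$. Taking maxima gives $D_t\le1+C+D_t/2$.

So $(D_t)$ is bounded, and therefore $(\xi_k)$ is bounded. By (14), $e_k=O(1/k)$. With Step 1, this proves assertion 3.

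Finally, (15) gives $\limsup\Phi(\xi_k)\le0$. Since $K\xi_k\to0$, Lemma 4 gives $\liminf\Phi(\xi_k)\ge0$. Every cluster point $\xi$ satisfies $K\xi=0$ and $\Phi(\xi)\le0$, so it lies in $S$. This proves assertions 1 and 2. ∎

## 3. Consequences

### PDHG

For $\min f(x)+h(x)+g(Ax)$, assume $\tau(\sigma\|A\|^2+\beta)\le1$ and iterate
$$
\begin{aligned}
\eta_k&=\operatorname{prox}_{\sigma g^*}\big(\eta_{k-1}+\sigma A(2x_{k-1}-x_{k-2})\big),\\
x_k&=\operatorname{prox}_{\tau f}\big(x_{k-1}-\tau\nabla h(x_{k-1})-\tau A^\top\eta_k\big).
\end{aligned}
$$
This is (1) with $B=-I$, $c=0$, $Q=0$ and $P=\tau^{-1}I-\sigma A^\top A$ (compare [14]). The correspondence is
$$y_k=\eta_k+\sigma A\Delta x_k,\qquad w_k=Ax_{k-1}+(y_{k-1}-\eta_k)/\sigma .$$
By Theorem 1, **$x_k$ approaches the set of minimizers of $f+h+g(A\,\cdot-v)$ whenever this function is proper and that set is nonempty and bounded.**

If $g$ is the indicator of $\{b\}$, this set consists of the minimizers of $f+h$ among the minimizers of $\|Ax-b\|$ over $\operatorname{dom}f$. For bounded solution sets, this answers both questions of [11] for the last iterate.

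### Douglas–Rachford

For a run of (2), the triples $(x_k,\ w_{k-1},\ (x_k-z_{k-1})/\gamma)$, $k\ge2$, form a run of (1). The parameters are $A=I$, $B=-I$, $c=0$, $h=0$, $P=Q=0$ and $\sigma=1/\gamma$. If $S$ is nonempty and bounded, then
$$\operatorname{dist}\big(x_k,\arg\min[f+g(\cdot-v)]\big)\to0,\qquad x_k-w_k=v+O(k^{-1/2}),\qquad \phi_k\to p .$$

Only the last claim needs an argument, because of the index shift. Take any subsequence along which $x_k\to\bar x$. Along it, $x_{k+1}\to\bar x$ and $w_{k-1},w_k\to\bar x-v$. Both $f(x_k)+g(w_{k-1})$ and $f(x_{k+1})+g(w_k)$ tend to $p=f(\bar x)+g(\bar x-v)$. Lower semicontinuity then forces $f(x_k)\to f(\bar x)$ and $g(w_k)\to g(\bar x-v)$.

### Rates

**Corollary 5.** *In Theorem 1, suppose that $\Phi(\xi)\ge p-L\|K\xi-c-v\|^\theta$ near $S$, for some $L$ and $\theta\in(0,1]$. Then*
$$|\Phi(\xi_k)-p|=O\big(k^{-\theta/(4-2\theta)}\big).$$
*If $\Phi$ is semialgebraic, such a $\theta$ exists, and $\operatorname{dist}(\xi_k,S)=O(k^{-\kappa})$ for some $\kappa>0$.*

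*Proof.* Normalize as before. Both $\xi_k$ and $\bar\xi_k$ approach $S$. For large $k$, (9) therefore gives $\|Z_k\|^2\le C+Ck^{1-\theta}(1+\|Z_k\|)^\theta$, so $\|Z_k\|=O(k^{(1-\theta)/(2-\theta)})$. The upper bound follows from (15) and $e_k=O(1/k)$. The lower bound follows from $\Phi(\xi_k)\ge-Le_k^{\theta/2}$.

Now let $\Phi$ be semialgebraic. The functions of $\delta\ge0$
$$\sup\{-\Phi(\xi):\|K\xi\|\le\delta\},\qquad\sup\{\operatorname{dist}(\xi,S):\Phi(\xi)\le\delta,\ \|K\xi\|\le\delta\}$$
are semialgebraic. They tend to $0$ with $\delta$, by Lemma 4 and compactness. By their Puiseux expansions, both are bounded by a positive power of $\delta$ near $0$. ∎

## 4. Proof of Theorem 2

### 4.1 The criterion

Scaling $f$ and $g$, assume $\gamma=1$. Then $z_{k-1}-x_k\in\partial f(x_k)$ and $x_k-z_k\in\partial g(w_k)$. Hence, for all $x,w$,
$$\phi_k\le f(x)+g(w)-\langle\Delta z_k,z_k-x\rangle+\langle x_k-z_k,x-w\rangle .$$
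The case $x=w$ appears in [13]. Let bars denote running means. Summation gives
$$\bar\phi_k+\frac{\|z_k\|^2-\|z_0\|^2}{2k}\le f(x)+g(w)+\frac{\langle z_k-z_0,x\rangle}k+\langle\bar x_k-\bar z_k,x-w\rangle.\tag{16}$$
In particular, for any $a$ with $q:=f(a)+g(a)<\infty$,
$$\bar\phi_k+\frac{\|z_k-a\|^2}{2k}\le q+\frac{\|z_0-a\|^2}{2k}.\tag{17}$$
Thus $\limsup\bar\phi_k\le p^\star$ always holds. Also $\|x_k\|\le C+\|z_{k-1}\|$, since the proximal map is nonexpansive.

**Sufficiency.** Assume (H), and fix $a$ as above. Let $R_k=\max\{\sqrt k,\|z_0\|,\dots,\|z_k\|\}$ and $\theta_k=\sqrt k/R_k$. Define
$$(\hat x_k,\hat w_k)=(1-\theta_k)(a,a)+\theta_k(\bar x_k,\bar w_k).$$
Then $\|\hat x_k\|\le C\sqrt k$ and $\|\hat x_k-\hat w_k\|=\theta_k\|z_k-z_0\|/k\le2/\sqrt k$.

By (H) and convexity, $(1-\theta_k)q+\theta_k\bar\phi_k$ is bounded below, so $q-\bar\phi_k\le C/\theta_k$. Now (17) gives $\|z_k\|^2\le C\sqrt k\,R_k$. The right side is nondecreasing in $k$, so $R_k=O(\sqrt k)$.

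Therefore (H) applies to $(\bar x_k,\bar w_k)$ itself. By convexity, $\liminf\bar\phi_k\ge p^\star$.

**Necessity.** Assume $\bar\phi_k\to p^\star$. Taking $q$ arbitrarily close to $p^\star$ in (17) shows that $z_k=o(\sqrt k)$. Hence $\bar x_k-\bar z_k=o(\sqrt k)$. By (16), there are $\varepsilon_k\to0$ such that
$$f(x)+g(w)\ge p^\star-\varepsilon_k\big(1+\|x\|/\sqrt k+\sqrt k\,\|x-w\|\big)\quad\text{for all }x,w,k .$$
Take sequences as in (H). Terms with $x^j=w^j$ have value at least $p^\star$. For the other terms choose $k=\lceil\|x^j-w^j\|^{-2}\rceil$. Then $k\to\infty$ and the bracket stays bounded. This proves (H).

### 4.2 A form for the examples

All remaining examples take $f=F(x,u)$ on a product space, with $g$ the indicator of $\{u=0\}$. From now on, $x$ denotes only the first block of variables.

With $\gamma=1$ and the DR state written as $(x_k,-y_k)$, iteration (2) becomes
$$(x_k,u_k)=\operatorname{prox}_F(x_{k-1},-y_{k-1}),\qquad y_k=y_{k-1}+u_k .$$
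Equivalently,
$$u_k=\Delta y_k,\qquad(-\Delta x_k,-y_k)\in\partial F(x_k,u_k).\tag{18}$$
The objective value is $\phi_k=F(x_k,u_k)$. These are also the primal iterates of PDHG for the constraint $u=0$, with $\tau=\sigma=1$.

### 4.3 The counterexample to the conjecture

Let $F(x,u)=-3x^{1/3}u^{2/3}$ for $x,u\ge0$, and $F=+\infty$ elsewhere. Then $p^\star=0$ and $d^\star=-\infty$. By positive homogeneity, changing $\gamma$ only rescales the runs, so take $\gamma=1$.

Every subgradient of $F$ has a negative first component. Thus $\Delta x_k>0$, and $x_k>0$ for $k\ge2$. There is no subgradient at $(x,0)$ with $x>0$, so $u_k>0$ for $k\ge2$ as well. Then (18) gives
$$y_k=2(x_k/u_k)^{1/3},\qquad\Delta x_k=4/y_k^2,\qquad y_k\Delta y_k=2x_k\Delta x_k,\qquad\phi_k=-12x_k/y_k^2 .$$
For $k\ge3$,
$$y_k^2-y_{k-1}^2\ge y_k\Delta y_k=2x_k\Delta x_k\ge x_k^2-x_{k-1}^2 ,$$
so $x_k^2\le y_k^2+C$. If the increasing sequence $(y_k)$ were bounded, then $\Delta x_k=4/y_k^2$ would force $x_k\to\infty$, a contradiction. Hence $y_k\to\infty$ and $\phi_k\to0=p^\star$. ∎

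The gap can also be finite. A tail of this run is a run for $\max\{F,-1\}$, which has $p^\star=0$ and $d^\star=-1$.

## 5. Proof of Theorem 3

### 5.1 Part (a)

Let $s(u)=\sin\log\log(3+1/u)$. Both $us'(u)$ and $u^2s''(u)$ are bounded on $(0,\infty)$. For $|x|\le1$, define
$$F(x,u)=\sqrt u\,\big[(x-s(u))^2-M\big]\quad(u>0),\qquad F(x,0)=0,$$
and let $F=+\infty$ elsewhere. With constants independent of $M$,
$$F_{xx}=2u^{1/2},\qquad|F_{xu}|\le Cu^{-1/2},\qquad F_{uu}\ge(M/4-C)u^{-3/2},$$
$$\big|F_u+\tfrac M2u^{-1/2}\big|\le Cu^{-1/2}.$$
Fix $M$ large. Then $F$ is convex and is continuous on its closed domain. Also $-F_u\asymp u^{-1/2}$, where $\asymp$ means that the ratio lies between positive constants. The solution set is $[-1,1]\times\{0\}$.

Start at $x_0=y_0=0$. The slope at $u=0$ is $-\infty$, so $u_k>0$ and $y_k=-F_u(x_k,u_k)\asymp u_k^{-1/2}$. Hence $y_k^3-y_{k-1}^3\asymp y_k^2u_k\asymp1$. It follows that $u_k\asymp k^{-2/3}$, and so
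$$s(u_k)=\sin\log(\tfrac23\log k)+o(1).$$
Minimizing over $x$ in the proximal step gives
$$x_k=\frac{x_{k-1}+2\sqrt{u_k}\,s(u_k)}{1+2\sqrt{u_k}},$$
since this point lies in $[-1,1]$.

Given $a\in[-1,1]$, there is a sequence of integers $N\to\infty$ along which $\max_{N<k\le2N}|s(u_k)-a|\to0$. Along it,
$$|x_{2N}-a|\le2\prod_{k=N+1}^{2N}(1+2\sqrt{u_k})^{-1}+\max_{N<k\le2N}|s(u_k)-a|\ \longrightarrow\ 0 .$$
So $(a,0)$ is a cluster point. ∎

### 5.2 Part (b)

We first construct linear programs on which the objective has one large spike. We then join their trajectories and recover a single function by convex interpolation, as in performance estimation [15].

**Records.** A *record* is a finite or infinite sequence $z_k=(x_k,y_k)$, $k\ge0$, together with numbers $\ell_k$, $k\ge1$, such that
$$\Gamma_{ij}:=\ell_i-\ell_j+\langle\Delta x_j,x_i-x_j\rangle+\langle\Delta y_i,y_j-y_i\rangle\ge0\qquad(i,j\ge1).$$
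For a record, define
$$\phi_k=\ell_k-\langle y_k,\Delta y_k\rangle,\qquad\psi_k=\ell_k+\langle x_k,\Delta x_k\rangle,$$
$$\Lambda_k(x,u)=\psi_k-\langle\Delta x_k,x\rangle-\langle y_k,u\rangle .$$
Then $\Gamma_{ij}=\phi_i-\Lambda_j(x_i,\Delta y_i)$.

By the subgradient inequality, every run of (18) is a record with $\phi_k=F(x_k,u_k)$ and $\Lambda_k\le F$. Conversely, a record is a run for any closed convex $F$ that satisfies $F\ge\Lambda_k$ and $F(x_k,\Delta y_k)=\phi_k$ for all $k$.

Records are preserved by translating $z$ or $\ell$, and by the scaling $(z,\ell)\mapsto(rz,r^2\ell)$. They are also preserved by direct sums, under which $\ell,\phi,\psi,\Gamma$ add.

**Lemma 6.** *For all $\delta,M>0$ there is an infinite record in $\mathbb R\times\mathbb R^2$ such that*

- *$z_0=0$, and $\|\Delta z_k\|$ is nonincreasing and decays geometrically;*
- *$\phi_k\ge-\delta^2$ and $\psi_k\le\delta^2$ for all $k$;*
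- *$\phi_k\ge M$ for some $k$.*

*Proof.* Fix a large $\rho$, and then take an integer $n$ large in terms of $\rho$. Let $\vartheta=2\pi/n$ and $\omega=\tan\vartheta$. For $\eta>0$, to be chosen, define
$$F(x,u)=\eta\mu\quad\text{if }u=(\omega x-\mu,\ \omega-\mu)\text{ with }\mu\ge0,$$
and $F=+\infty$ otherwise. With $y=(y^{(1)},y^{(2)})$, iteration (18) reads
$$\Delta x_k=-\omega y^{(1)}_k,\qquad\Delta y_k=(\omega x_k-\mu_k,\ \omega-\mu_k),\qquad y_k^{(1)}+y_k^{(2)}\le\eta,\qquad\mu_k\ge0,$$
with equality in at least one of the last two conditions. Start at $x_0=0$, $y_0=(\rho,0)$.

*The spike.* The recursion with all $\mu_k=0$ has the solution $x_k+iy_k^{(1)}=i\rho(e^{i\vartheta}\cos\vartheta)^k$, $y_k^{(2)}=k\omega$. For it, $y^{(1)}_k+y^{(2)}_k$ equals
$$W_k=\rho\cos^k\!\vartheta\,\cos k\vartheta+k\omega .$$
Let $H_k=\max_{j\le k}W_j$. For large $n$, the upper envelope $\overline W_k=\rho\cos^k\vartheta+k\omega$ is increasing. Hence $H_k=\overline W_k$ whenever $n$ divides $k$.

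Consider the window $n^2\le k\le n^2+n$. As $n\to\infty$, uniformly on this window, $\cos^k\vartheta\to e^{-2\pi^2}$ and $H_k/n\to2\pi$. The total increase of $H_k$ across the window tends to $2\pi$.

If $H_k>H_{k-1}$ at a step in the window, then $W_k>\overline W_{n^2}$, and so
$$\rho\cos^k\!\vartheta\,(1-\cos k\vartheta)=\overline W_k-W_k\le7 .$$
For large $n$, at most $Cn/\sqrt\rho$ steps satisfy this, with $C$ absolute. Hence some step $m$ in the window has
$$W_m-H_{m-1}\ge c_0\sqrt\rho/n,$$
with $c_0>0$ absolute.

Choose $\eta=H_{m-1}$. The run then has $\mu_k=0$ for $k<m$. At step $m$,
$$\eta\ge y^{(1)}_m+y^{(2)}_m=W_m-\mu_m-\mu_m/(1+\omega^2).$$
Thus $\phi_m=\eta\mu_m\ge\eta(W_m-\eta)/2\ge c_0\sqrt\rho$.

*The remaining bounds.* The map $T:z_{k-1}\mapsto z_k$ is firmly nonexpansive [10] and piecewise affine. It has the fixed point $(1,(0,\eta))$. In particular $\|\Delta z_k\|$ decreases to $0$, starting from $\|\Delta z_1\|\le(\rho+1)\omega$.

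Polyhedral multifunctions are locally upper Lipschitz [12]. Applied to $(I-T)^{-1}$, this gives $\operatorname{dist}(z,\operatorname{Fix}T)\le C\|z-Tz\|$ when $\|z-Tz\|$ is small. Geometric decay then follows from
$$\operatorname{dist}(Tz,\operatorname{Fix}T)^2\le\operatorname{dist}(z,\operatorname{Fix}T)^2-\|z-Tz\|^2 .$$

We have $\phi_k\ge0$. Since $F(1,0)=\eta\omega\to4\pi^2<40$, for large $n$ we also have
$$\psi_k=\Lambda_k(1,0)+\Delta x_k\le\eta\omega+(\rho+1)\omega\le40 .$$
Translate $z_0$ to $0$. This leaves $\psi_k$ unchanged and changes $\phi_k$ by at most $\rho(\rho+1)\omega\le1$. Finally, scale by $r=\delta/7$. If $\rho$ was chosen large enough, the spike exceeds $M$. ∎

The record of Lemma 6 satisfies
$$\|z_k\|^2-\|z_{k-1}\|^2\le2\langle z_k,\Delta z_k\rangle=2(\psi_k-\phi_k)\le4\delta^2 .$$
Hence $\|z_k\|\le2\delta\sqrt k$ and $\|\Delta z_k\|\le2\delta$.

**Blocks.** Let $0<\varepsilon\le\frac12$ and $t_j=\varepsilon\sqrt j$. The scalar sequences $x_j=y_j=t_j$ with $\ell_j=0$ form a record, because $\Gamma_{ij}=(\Delta t_j-\Delta t_i)(t_i-t_j)\ge0$. Call these two coordinates the *clocks*.

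A *block* is the direct sum of the clocks and the record of Lemma 6 with $\delta=\varepsilon^2$. It lies in $\mathbb R^2\times\mathbb R^3$, and we mark its data with primes. Its non-clock coordinates have norm at most $2\varepsilon^2\sqrt j$, and
$$\phi'_j\ge-2\varepsilon^2,\qquad\psi'_j\le2\varepsilon^2,\qquad\|\Delta z'_j\|\le2\varepsilon .\tag{19}$$
Moreover $\phi'_j\ge M-1$ for some $j$. For large $j$ we have $|\ell'_j|\le\varepsilon^2$, because in Lemma 6 both $\ell_j-\phi_j$ and $\ell_j-\psi_j$ tend to $0$.

**Joining blocks.** Call a finite record $z_0,\dots,z_N$ in $\mathbb R^2\times\mathbb R^3$ *extendable* if both clock coordinates increase strictly and
$$\langle\Delta x_N,x_N-x_i\rangle>0,\qquad\langle\Delta y_N,y_N-y_i\rangle>0\qquad(1\le i<N).\tag{20}$$
A single step that increases both clocks is extendable.

Append a block to an extendable record by setting $z_{N+j}=z_N+z'_j$ and $\ell_{N+j}=\ell_N+\ell_j'$. Direct substitution gives, for $1\le i\le N$ and $j\ge1$,
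$$
\begin{aligned}
\Gamma_{i,N+j}&=\Gamma_{iN}+\langle\Delta x_N-\Delta x'_j,\,x_N-x_i\rangle+\langle\Delta y_i,y'_j\rangle-\psi'_j,\\
\Gamma_{N+j,i}&=\Gamma_{Ni}+\langle\Delta y_N-\Delta y'_j,\,y_N-y_i\rangle+\langle\Delta x_i,x'_j\rangle+\phi'_j .
\end{aligned}
$$
Take $\varepsilon$ small, depending only on the old record. The second terms are nonnegative by (19) and (20). Since the old clocks increase strictly, the third terms are at least $(c_1\varepsilon-C\varepsilon^2)\sqrt j\ge2\varepsilon^2$, for some $c_1>0$. By (19), both expressions are nonnegative. So the extended sequence is a record.

Truncate it at $N+J$, with $J$ beyond the spike and so large that $\varepsilon\sqrt J\ge1$ and $|\ell'_J|\le\varepsilon^2$. In each inner product (20) for the new endpoint, the clock contributes at least $(\Delta t_J)^2\ge\varepsilon^2/(4J)$. The other coordinates contribute an amount geometrically small in $J$, uniformly in $i$. So the truncated record is extendable when $J$ is large enough.

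Repeat this construction indefinitely. At stage $m$, take $M=m$ and $\varepsilon\le2^{-m}/(1+\|z_N\|)$. The values $\ell_N$ at the junctions converge, and we subtract their limit from every $\ell_k$. Within a block,
$$\phi_{N+j}=\ell_N+\phi'_j-\langle y_N,\Delta y'_j\rangle,\qquad\psi_{N+j}=\ell_N+\psi'_j+\langle x_N,\Delta x'_j\rangle .$$
We have obtained an infinite record with
$$\liminf\phi_k\ge0,\qquad\limsup\phi_k=\infty,\qquad\limsup\psi_k\le0,\qquad\|x_k\|\to\infty.\tag{21}$$

**Making all $\psi_k\le0$.** Choose a convex nonincreasing sequence $r_k\to0$ with $r_k\ge\psi_k$. For example, take $C>0$ with $C\ge\sup\psi_k$, and positive integers $N_0<N_1<\cdots$ with $\psi_k\le C2^{-m-1}$ for $k\ge N_m$. Then put
$$r_k=C\sum_{m\ge0}2^{-m}(2-k/N_m)_+ .$$

Add one more $y$-coordinate $s_k$, with $s_0=0$, $\Delta s_k=\sqrt{r_{k-1}-r_k}$, and contribution $-r_k$ to $\ell_k$. This coordinate is a record by itself. Indeed, its $\Gamma_{ij}$ equals
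$$\sum_{i<k\le j}\Delta s_k(\Delta s_i-\Delta s_k)\quad(i<j),\qquad\sum_{j<k\le i}\Delta s_k(\Delta s_k-\Delta s_i)\quad(j<i),$$
and $\Delta s_k$ is nonincreasing.

For $k>N$ we have $0\le s_k\Delta s_k\le s_N\Delta s_k+r_N$, so $s_k\Delta s_k\to0$. Hence the direct sum, which lies in $\mathbb R^2\times\mathbb R^4$, still satisfies (21). It also has $\psi_k\le0$ for every $k$.

**The function.** Let $u^\circ$ denote the clock coordinate of $u$. For each $m\ge1$, only finitely many $k$ have $\phi_k<-1/m$, and every $\Delta y_k^\circ$ is positive. So there is $L_m\ge0$ with $-1/m-L_m\Delta y^\circ_k\le\phi_k$ for all $k$. Define
$$F(x,u)=\max\Big\{\sup_k\Lambda_k(x,u),\ \sup_m\big(-1/m-L_mu^\circ\big)\Big\}.$$
This function is closed and convex. It satisfies $F\ge\Lambda_k$ and $F(x_k,\Delta y_k)=\phi_k$, so the record is a run of (18).

Since all $\psi_k\le0$, we have $F(0,0)=0$. Also $F(x,u)\ge-1/m-L_m\|u\|$ for every $m$. Therefore $p^\star=d^\star=0$, and $p^\star$ is attained at the origin. Together with (21), this proves part (b). ∎
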